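\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\K{{\mathbb{K}}}
\def\R{{\mathbb{R}}}
\def\F{{\mathbb{F}}}
\def\A{{\mathcal{A}}}
\def\B{{\mathcal{B}}}
\def\C{{\mathcal{C}}}
\def\cF{{\mathcal{F}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hilb}{Hilb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Characteristic polynomials and free restrictions]
{Characteristic polynomials and free restrictions of hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abe proved that the number of intersection points on a line never lies strictly
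between the roots of the characteristic polynomial of a line arrangement, and
that the arrangement is free when this number is a root. In higher dimensions
his inequality was known for the second Betti number. We prove it for all Betti
numbers, in every dimension and over every field, whenever the restriction to the
hyperplane is free, as it always is for lines. We also give (i) the same bounds
for a free Ziegler restriction, with no tameness assumption, (ii) sharp lower
bounds for the number of chambers of deformations of Weyl arrangements,
(iii) examples showing that the bounds fail for non-free restrictions, and
(iv) a substitute which holds for every arrangement.
\end{abstract}

\maketitle

\section{Main results}
Definitions are collected in \S 2. Here we recall only what is needed to read
the statements.

Let $\K$ be any field, $\ell\ge2$, and $\A$ a nonempty central arrangement in
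$V=\K^{\ell+1}$. Write its reduced characteristic polynomial as
$$
\chi_0(\A,t):=\frac{\chi(\A,t)}{t-1}=\sum_{k=0}^{\ell}(-1)^kb_k(\A)\,t^{\ell-k}.
$$
For a linear hyperplane $H$ put $\A^H:=\{L\cap H\mid L\in\A\setminus\{H\}\}$.
We write $e_k(d)$ for the $k$-th elementary symmetric function of
$d=(d_1,\ldots,d_\ell)$, and $P\succeq P'$ if all coefficients of the polynomial
$P-P'$ are nonnegative.

For $\ell=2$, Abe \cite[Theorem 1.1]{A1} showed that
$\chi_0(\A,|\A^H|-1)\ge0$ for every $H$, and that equality forces $\A$ to be free.
In that case $\A^H$ is automatically free. Our main theorem extends his result to
all dimensions and all coefficients.

\begin{theorem}\label{main}
Let $H$ be a linear hyperplane, belonging to $\A$ or not, such that $\A^H$ is
essential and free with exponents $(1,d_2,\ldots,d_\ell)$. Put
$d_1:=|\A|-|\A^H|$ and
$$
r(t):=\chi_0(\A,t)-\prod_{i=1}^{\ell}(t-d_i).
$$
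\begin{itemize}
\item[(1)] We have $(-1)^\ell r(1-x)\succeq0$. In particular,
$(-1)^\ell\chi_0(\A,t)\ge\prod_i(d_i-t)$ for all real $t\le1$.
\item[(2)] For $2\le k\le\ell$,
$$
b_k(\A)-e_k(d)\ \ge\ \binom{\ell-2}{k-2}\bigl(b_2(\A)-e_2(d)\bigr)\ \ge\ 0.
$$
\item[(3)] If $b_k(\A)=e_k(d)$ for one $k$ with $2\le k\le\ell$, then $\A$ is free
with exponents $(1,d_1,\ldots,d_\ell)$.
\end{itemize}
\end{theorem}

\begin{rem}
(1) If $\A$ is the cone of an affine line arrangement $\C$ and the line $H$ carries
$n_H$ intersection points, then $d_2=n_H$ and $r$ is the constant $\chi(\C,n_H)$.
So the case $\ell=2$ is \cite[Theorem 1.1]{A1}.

(2) For $\ell\ge3$, the polynomial $r$ is the remainder of $\chi_0(\A,t)$ on
division by $\chi_0(\A^H,t)$. As far as we know, only the sign of its coefficient
of $t^{\ell-2}$ was known. This is Abe's $b_2$-inequality \cite{A2}, which
sharpens \cite[\S 7]{A1} and is applied to the roots of $\chi_0(\A,t)$ in \cite{A4}.
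The case $k=2$ of Theorem \ref{main} (3) is his division theorem \cite{A2}. We use
it to deduce (3) from (2), but not to prove the inequalities.

(3) For a given $k$, the inequality for $b_k$ needs only the freeness of $\A^H$ up
to codimension $k$; see Remark \ref{local}. For $k=2$ this is no condition.
\end{rem}

\begin{example}
(1) Suppose that $\chi_0(\A,t)=(t-2)(t-8)^2$, so $b_2=96$ and $b_3=128$. For
$d=(3,4,11)$ we have $e_2(d)=89$ and $e_3(d)=132$. Hence no $\A^H$ is free with
exponents $(1,3,4)$, $(1,3,11)$ or $(1,4,11)$. The $b_2$-inequality does not
exclude these.

(2) Let an edge $e$ of a connected graph $G$ lie in $c$ triangles, and let $G/e$ be
chordal. Then $G$ has at least $c+2$ times as many acyclic orientations as $G/e$.
\end{example}

The same conclusions hold for the restriction with multiplicities.

\begin{theorem}\label{multi}
Let $\A$ be essential and $H\in\A$. If the Ziegler restriction $(\A^H,m^H)$ is
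free with exponents $d=(d_1,\ldots,d_\ell)$, then the statements {\rm(1)},
{\rm(2)} and {\rm(3)} of Theorem \ref{main} hold for this $d$.
\end{theorem}

The case $k=2$ is due to Yoshinaga \cite{Y} for $\ell=2$, and to Abe and Yoshinaga
\cite{AY} in general. The inequalities $b_k(\A)\ge e_k(d)$ for $k\ge3$ were proved
by Abe \cite{A0} under a tameness assumption, which we remove. This matters in the
next application, because the translates in it are arbitrary.

\begin{cor}\label{cox}
Consider an irreducible finite reflection group acting on $\R^\ell$, with Coxeter
number $h$ and exponents $m_1,\ldots,m_\ell$. Let $\C$ consist of $n\ge1$ distinct
translates of each reflecting hyperplane. Put $d_i:=ph$ if $n=2p$, and
$d_i:=ph+m_i$ if $n=2p+1$. Then $\C$ has at least $\prod_i(d_i+1)$ chambers and at
least $\prod_i(d_i-1)$ bounded chambers. The first bound is attained if and only
if the cone of $\C$ is free.
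\end{cor}

For Weyl groups, the extended Shi and Catalan arrangements have free cones
\cite{Y1}, so they minimize both numbers. In type $A$ with $n=2$, related bounds
were obtained from parking functions by Hopkins and Perkinson \cite{HP}.

One would like to drop the freeness assumptions, comparing $\chi_0(\A,t)$ with
$(t-d_1)\chi_0(\A^H,t)$ in Theorem \ref{main} and with the characteristic polynomial
$\chi(\A^H,m^H,t)$ of \cite{ATW} in Theorem \ref{multi}. Both comparisons are true
for $b_2$, by \cite{A2} and \cite{AY}. Both are false for $b_3$.

\begin{theorem}\label{counter}
Let $\ell=3$ and $\operatorname{char}\K\ne2$.
\begin{itemize}
\item[(1)] There are an arrangement $\A$ of ten hyperplanes and $H\in\A$ with
$b_3(\A)=27$ and $(|\A|-|\A^H|)\,b_2(\A^H)=28$.
\item[(2)] There is an arrangement $\A$ of nine hyperplanes with $b_3(\A)=20$ and
$-\chi(\A^H,m^H,0)=21$ for every $H\in\A$.
\end{itemize}
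\end{theorem}

A corrected inequality does hold without any freeness assumption. For an essential
arrangement $\B$ in a space of dimension $n$, put
$$
T(\B,x):=(-1)^n\chi(\B,1-x),\qquad T_0(\B,x):=T(\B,x)/x,\qquad
\beta(\B):=T_0(\B,0),
$$
the last two for $n\ge1$. Thus $\beta$ is Crapo's beta invariant. Fix $H\in\A$. A
\textbf{flag} is a chain $F=(H=X_1\supset\cdots\supset X_j)$ in the intersection
lattice $L(\A)$, with $X_i$ of codimension $i$. It is \textbf{complete} if
$j=\ell+1$. Put $X_0:=V$, $X_F:=X_j$ and $w(F):=\prod_{i=1}^{j-1}(n_i-2)$, where
$n_i$ is the number of elements of $L(\A)$ strictly between $X_{i-1}$ and $X_{i+1}$.

\begin{theorem}\label{flag}
For every essential arrangement $\A$ and every $H\in\A$,
$$
\beta(\A)\ge\sum_{F\ \mathrm{complete}}w(F)
\qquad\text{and}\qquad
T_0(\A,x)\succeq\sum_{F}w(F)\,T(\A^{X_F},x).
$$
\end{theorem}

For $\ell=2$ this is again the inequality of \cite{A1}. In general, the coefficient
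of $x^{\ell-2}$ gives the $b_2$-inequality, and the lower coefficients give bounds
involving $b_3,\ldots,b_\ell$. Equality holds for the arrangement of all hyperplanes
in $\F_q^{\ell+1}$.

The proofs count the zeros of a generic logarithmic form, of which there are
$\beta(\A)$. The equations of the zeros come from logarithmic derivations, as in
\cite{CDFV} and in the Solomon--Terao algebra \cite{AMMN}. Such zeros are used in
\cite{CCZZ} to bound the dimension of that algebra from below. We need an estimate
in the opposite direction, and we get it from a Gorenstein quotient. Its
construction is modelled on Wiebe's lemma \cite{W} and on the transformation law for
residues.

In \S 2 we fix notation and quote the results we need. In \S 3 we construct the
quotient and estimate its dimension. Theorems \ref{main}, \ref{multi} and \ref{flag}
and Corollary \ref{cox} are proved in \S 4. In \S 5 we prove Theorem \ref{counter}
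and state what remains open.

\section{Preliminaries}
Our general reference is \cite{OT}. In \S 2 and \S 3 the dimensions are arbitrary.

For a central arrangement $\A$ in $V$ with M\"obius function $\mu$, we have
$\chi(\A,t)=\sum_{X\in L(\A)}\mu(X)t^{\dim X}$. We call $\A$ \textbf{essential} if
$0\in L(\A)$. For $X\in L(\A)$, let $\A^X$ be the restriction to $X$. The
localization $\A_X:=\{L\in\A\mid L\supset X\}$ is regarded as an essential
arrangement in $V/X$. For essential $\A$, the polynomial $T(\A,x)$ is the Tutte
polynomial of $\A$ at $y=0$. Hence
\begin{equation}\label{pos}
T(\A,x)\succeq x^{\dim V}.
\end{equation}

Let $\alpha_K$ be a linear form defining a hyperplane $K$. A \textbf{multiarrangement}
$(\B,m)$ in $W=\K^\ell$ is a central arrangement $\B$ with a function
$m:\B\to\mathbb Z_{>0}$. With $S=\K[x_1,\ldots,x_\ell]$, put
$Q(\B,m):=\prod_K\alpha_K^{m(K)}$ and
$$
D(\B,m):=\{\theta\in\Der S\mid\theta(\alpha_K)\in S\alpha_K^{m(K)}
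\text{ for all }K\in\B\}.
$$
Derivations are graded by the degree of their coefficients. If $D(\B,m)$ is a free
module, then $(\B,m)$ is \textbf{free}, and the degrees of a homogeneous basis are its
\textbf{exponents}. An arrangement is the case $m=\mathbf 1$. We write $\theta_E$ for
the Euler derivation. For $p\in W$, let $\partial_p$ be the constant derivation with
$\partial_p(\alpha)=\alpha(p)$ for linear $\alpha$.

For $H\in\A$, the \textbf{Ziegler restriction} $(\A^H,m^H)$ is defined by
$m^H(K):=|\A_K|-1$. Put $D_H(\A):=\{\theta\in D(\A)\mid\theta(\alpha_H)=0\}$, so that
$D_H(\A)\simeq D(\A)/\langle\theta_E\rangle$. Restriction to $H$ is a map
$D_H(\A)\to D(\A^H,m^H)$, $\theta\mapsto\bar\theta$, with kernel $\alpha_HD_H(\A)$.

\begin{theorem}[\cite{Sa}, \cite{Z}]\label{saito}
If $\theta_1,\ldots,\theta_\ell\in D(\B,m)$, then $Q(\B,m)$ divides
$\det(\theta_i(x_j))$. They form a basis if and only if the quotient is a nonzero
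constant.
\end{theorem}

\begin{theorem}[\cite{T1}, \cite{Z}]\label{ziegler}
Let $\A$ be free with exponents $(1,d_1,\ldots,d_\ell)$ and $H\in\A$. Then
$\chi_0(\A,t)=\prod_i(t-d_i)$, the map $D_H(\A)\to D(\A^H,m^H)$ is onto, and
$(\A^H,m^H)$ is free with exponents $(d_1,\ldots,d_\ell)$.
\end{theorem}

\begin{theorem}[\cite{ATW}, Theorems 3.3 and 4.1]\label{atw}
Let $(\B,m)$ be free with exponents $(d_1,\ldots,d_\ell)$. Then for each $Z\in L(\B)$
the multiarrangement $(\B_Z,m)$ in $W/Z$ is free. If $d_i^Z$ are its exponents, then
$$
\prod_i(t-d_i)=\sum_{Z\in L(\B)}\Bigl(\prod_i(-d_i^Z)\Bigr)t^{\dim Z}.
$$
\end{theorem}

\begin{theorem}[\cite{A2}, \S 1; \cite{AY}, Theorem 5.1]\label{division}
Let $H\in\A$, and let $d$ be as in Theorem \ref{main} or as in Theorem \ref{multi}.
If $b_2(\A)=e_2(d)$, then $\A$ is free with exponents $(1,d_1,\ldots,d_\ell)$.
\end{theorem}

The next two lemmas are known, and we include proofs for convenience. The first
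reduces statements about coefficients to statements about $\beta$.

\begin{lemma}\label{conv}
If $\A$ is essential and $H\in\A$, then
$$
T_0(\A,x)=\sum_{X\in L(\A^H)}\beta(\A_X)\,T(\A^X,x).
$$
\end{lemma}

\begin{proof}
By M\"obius inversion,
\begin{equation}\label{mob}
t^{\dim Z}=\sum_{X\in L(\A),\ X\subset Z}\chi(\A^X,t)\qquad(Z\in L(\A)).
\end{equation}
Since $\chi_0(\A,t)$ is the characteristic polynomial of the affine arrangement
induced on $\{\alpha_H=1\}$, we get
\begin{align*}
\chi_0(\A,t)=\sum_{Y\not\subset H}\mu(Y)\,t^{\dim(Y\cap H)}
&=\sum_{X\subset H}\chi(\A^X,t)\sum_{X\subset Y\not\subset H}\mu(Y)\\
&=\sum_{X\subset H}\chi(\A^X,t)\,\chi_0(\A_X,1).
\end{align*}
Now put $t=1-x$ and multiply by $(-1)^{\dim H}$.
\end{proof}

Extending the field preserves intersection lattices, freeness and exponents. So
\emph{from here to the end of \S 3 we assume that $\K$ is algebraically closed}. A
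\textbf{generic weight} on a finite set is a $\K$-valued function $\lambda$ on it whose
sum over every nonempty subset is nonzero. Such weights exist because $\K$ is infinite.

\begin{lemma}[cf.\ \cite{OT2}, \cite{Si}]\label{crit}
Let $\A$ be essential in $V=\K^{\ell+1}$, let $H\in\A$, and let $\lambda$ be a generic
weight on $\A\setminus\{H\}$. Let $U$ be the complement of $\A$ in $\{\alpha_H=1\}$.
Then the zero scheme $C\subset U$ of the form
$\sum_{L\ne H}\lambda_L\,d\alpha_L/\alpha_L$ is finite of length $\beta(\A)$.
\end{lemma}

\begin{proof}
Blow up $\mathbb P(V)$ along the strict transforms of all $\mathbb P(X)$ with
$X\in L(\A)\setminus\{0,V\}$, in order of increasing dimension. This gives a smooth
projective $Y\supset U$ whose boundary $E=\bigcup E_X$ has simple normal crossings
\cite{DP}. The form is a section of $\Omega^1_Y(\log E)$. Its residue along $E_X$ is
$\sum_{L\supset X}\lambda_L$ if $X\not\subset H$, and $-\sum_{L\not\supset X}\lambda_L$
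if $X\subset H$. These are nonzero, so the section has no zero on $E$. Hence $C$ is
both projective and affine. It is therefore finite, of length
$\deg c_\ell(\Omega^1_Y(\log E))$.

By the logarithmic Gauss--Bonnet formula, this degree is $(-1)^\ell$ times the compactly
supported Euler characteristic of $U$. The formula holds in every characteristic for the
\'etale Euler characteristic: for empty boundary it is the Lefschetz formula for the
identity, and the residue sequence adds one boundary component at a time. By
additivity, the Euler characteristic of $U$ is
$\sum_{X\not\subset H}\mu(X)=\chi_0(\A,1)$.
\end{proof}

\section{A Gorenstein quotient attached to a multiarrangement}
Let $(\B,m)$ be an essential multiarrangement in $W=\K^\ell$, $\ell\ge1$, and let
$\lambda$ be a generic weight on $\B$. For $\theta\in D(\B,m)$ and a sequence
$\Theta=(\theta_1,\ldots,\theta_\ell)$ in $D(\B,m)$, define elements of $S$ by
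$$
\omega(\theta):=\sum_{K\in\B}\lambda_K\frac{\theta(\alpha_K)}{\alpha_K},\qquad
\Delta(\Theta):=\frac{\det(\theta_i(x_j))}{Q(\B,m)}.
$$
Let $\Theta_i$ be $\Theta$ with $\theta_i$ replaced by $\theta$. Cramer's rule says
that $\Delta(\Theta)\theta=\sum_i\Delta(\Theta_i)\theta_i$. Since $\omega$ is
$S$-linear,
\begin{equation}\label{cramer}
\Delta(\Theta)\,\omega(\theta)=\sum_{i=1}^{\ell}\Delta(\Theta_i)\,\omega(\theta_i).
\end{equation}

\begin{define}
A \textbf{frame} for $(\B,m)$ is a sequence $\Theta$ of $\ell$ homogeneous elements of
$D(\B,m)$, each of degree at least two, such that
$$
R_\Theta:=S/(\omega(\theta_1),\ldots,\omega(\theta_\ell))
$$
is finite-dimensional. The $\omega(\theta_i)$ then form a regular sequence in any
order. Let $J_\Theta\subset S$ be the annihilator of $\Delta(\Theta)\in R_\Theta$.
\end{define}

By \eqref{cramer}, the ideal $J_\Theta$ contains $\omega(D(\B,m))$. The ring
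$S/J_\Theta\simeq\Delta(\Theta)R_\Theta$ is zero or Gorenstein, but we shall use only
its dimension.

We also need these notions before restriction. Suppose that $(\B,m)=(\A^H,m^H)$, and
let $\lambda$ be a generic weight on $\A\setminus\{H\}$. Give $\B$ the \textbf{induced
weight} $K\mapsto\sum_{L\cap H=K}\lambda_L$, which is again generic. Use coordinates
$x_1,\ldots,x_\ell,z=\alpha_H$ on $V$, and put $Q':=\prod_{L\ne H}\alpha_L$. For
elements of $D_H(\A)$ define
$$
\omega(\theta):=\sum_{L\ne H}\lambda_L\frac{\theta(\alpha_L)}{\alpha_L},\qquad
\Delta(\Theta):=\frac{\det(\theta_i(x_j))}{Q'}.
$$
Both lie in $S[z]$; for the second, apply Theorem \ref{saito} to
$\theta_E,\theta_1,\ldots,\theta_\ell$. They again satisfy \eqref{cramer}. Scaling the
defining forms so that $Q'|_H=Q(\B,m)$, we have
\begin{equation}\label{restr}
\omega(\theta)|_H=\omega(\bar\theta),\qquad\Delta(\Theta)|_H=\Delta(\bar\Theta).
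\end{equation}

\begin{lemma}\label{exist}
The ideal $\omega(D(\B,m))$ contains all forms of large degree. In particular, frames
exist. If $(\B,m)=(\A^H,m^H)$ has an induced weight, then some sequence $\Theta$ of
homogeneous elements of $D_H(\A)$ restricts to a frame $\bar\Theta$.
\end{lemma}

\begin{proof}
For $0\ne p\in W$, the derivation
$\theta_p:=\bigl(\prod_{K\not\ni p}\alpha_K^{m(K)}\bigr)\partial_p$ lies in $D(\B,m)$,
and
$$
\omega(\theta_p)(p)=\Bigl(\prod_{K\not\ni p}\alpha_K(p)^{m(K)}\Bigr)
\sum_{K\not\ni p}\lambda_K\ne0.
$$
By the Nullstellensatz, the ideal generated by the $\omega(\theta_p)$ contains all
forms of large degree $N$. So the submodule generated by the $\theta_p$ contains a
frame with $\omega(\theta_i)=x_i^N$. For a Ziegler restriction, $\theta_p$ is a scalar
multiple of the restriction of
$\bigl(\prod_{L\not\ni p}\alpha_L\bigr)\partial_p\in D_H(\A)$. Hence this frame lifts.
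\end{proof}

\begin{lemma}\label{indep}
The ideal $J_\Theta$ does not depend on the frame $\Theta$.
\end{lemma}

\begin{proof}
Let $\Theta,\Theta'$ be frames. Write $u_i=\omega(\theta_i)$, $u_i'=\omega(\theta_i')$,
$\Delta=\Delta(\Theta)$ and $\Delta'=\Delta(\Theta')$.

First suppose that they differ only in the $i$-th entry. In $R:=S/(u_j\mid j\ne i)$,
both $u_i$ and $u_i'$ are nonzerodivisors, and $u_i'\Delta=u_i\Delta'$ by
\eqref{cramer}. If $f\Delta=vu_i$ in $R$, then $u_if\Delta'=u_ivu_i'$, so
$f\Delta'=vu_i'$. Thus $J_\Theta\subset J_{\Theta'}$, and equality follows by symmetry.

In general, choose linear forms $y_1,\ldots,y_\ell$ successively so that, for each $i$,
both $(y_1,\ldots,y_i,u_{i+1},\ldots,u_\ell)$ and
$(y_1,\ldots,y_i,u'_{i+1},\ldots,u'_\ell)$ vanish only at the origin. This is possible
because $y_i$ only has to be nonzero on finitely many lines. By Lemma \ref{exist}, there
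is a frame $\Theta''$ with $\omega(\theta_i'')=y_i^N$. Each of $\Theta$ and $\Theta'$ is
joined to $\Theta''$ by frames which change one entry at a time.
\end{proof}

\begin{define}
Put $g_\lambda(\B,m):=\dim_\K\Delta(\Theta)R_\Theta$ for any frame $\Theta$. Let
$g(\B,m)$ be its minimum over all generic weights $\lambda$. For the empty
multiarrangement in the zero space, put $g_\lambda=g:=1$.
\end{define}

We now prove three properties of $g$, from which all our inequalities follow.

\begin{prop}\label{free}
If $(\B,m)$ is free with exponents $(d_1,\ldots,d_\ell)$, then
$g(\B,m)=\prod_i(d_i-1)$.
\end{prop}

\begin{proof}
Let $\varphi_1,\ldots,\varphi_\ell$ be a homogeneous basis. All $d_i$ are positive
because $\B$ is essential. By Lemma \ref{exist}, the ideal generated by the
$\omega(\varphi_i)$ contains all forms of large degree.

If all $d_i\ge2$, the basis is therefore a frame, and its $\Delta$ is a nonzero
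constant by Theorem \ref{saito}. So $g_\lambda$ is the dimension of a complete
intersection of degrees $d_i-1$, which is $\prod_i(d_i-1)$.

If some $d_i=1$, then fewer than $\ell$ of the $\omega(\varphi_i)$ have positive degree.
By Krull's height theorem, one of the others is a nonzero constant. Hence $J_\Theta=S$
and $g_\lambda=0$.
\end{proof}

\begin{prop}\label{super}
Let $(\B^K,m^K)$ be the Ziegler restriction of the arrangement $\B$ onto $K\in\B$; it
does not depend on $m$. Then
$$
g(\B,m)\ \ge\ \sum_{K\in\B}(m(K)-1)\,g(\B^K,m^K).
$$
\end{prop}

\begin{proof}
Fix $\lambda$ and a frame $\Theta$ for $(\B,m)$, and put $R:=R_\Theta$. For every
multiplicity $n$ with $\mathbf 1\le n\le m$, the sequence $\Theta$ is also a frame for
$(\B,n)$. So
$$
g_\lambda(\B,n)=\dim\Delta_nR,\qquad\text{where}\quad
\Delta_n:=\det(\theta_i(x_j))/Q(\B,n).
$$
We have $\theta_E\in D(\B,\mathbf 1)$ and $\omega(\theta_E)=\sum_K\lambda_K\ne0$. Hence
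\eqref{cramer} shows that $\Delta_{\mathbf 1}=0$ in $R$.

Let $\delta_K$ be the indicator function of $K$, and suppose that $n(K)\ge2$.
Multiplication by $\alpha_K$ maps $\Delta_nR$ onto $\Delta_{n-\delta_K}R$. Its kernel
contains $\Delta_{\mathbf 1+\delta_K}R$, because $\Delta_{\mathbf 1+\delta_K}$ is a
multiple of $\Delta_n$ and
$\alpha_K\Delta_{\mathbf 1+\delta_K}=\Delta_{\mathbf 1}=0$. Therefore
$$
g_\lambda(\B,n)\ge g_\lambda(\B,n-\delta_K)+g_\lambda(\B,\mathbf 1+\delta_K),
$$
and by iteration
$g_\lambda(\B,m)\ge\sum_K(m(K)-1)\,g_\lambda(\B,\mathbf 1+\delta_K)$.

It remains to show that $g_\lambda(\B,\mathbf 1+\delta_K)\ge g(\B^K,m^K)$. Take
$x_1=\alpha_K$. By Lemma \ref{exist}, there are homogeneous
$\varphi_2,\ldots,\varphi_\ell\in D_K(\B)$ which restrict to a frame $\bar\Phi$ for
$(\B^K,m^K)$ with the induced weight. (There is nothing to choose if $\ell=1$.) Since
$\omega(x_1\theta_E)$ is a nonzero constant times $x_1$, \eqref{restr} shows that
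$\Psi:=(x_1\theta_E,\varphi_2,\ldots,\varphi_\ell)$ is a frame for
$(\B,\mathbf 1+\delta_K)$ with $R_\Psi=R_{\bar\Phi}$. The entries of $\Psi$ send $x_1$ to
$x_1^2,0,\ldots,0$, so
$$
\Delta(\Psi)=\frac{x_1^2\det(\varphi_i(x_j))_{i,j\ge2}}{x_1^2\prod_{L\ne K}\alpha_L}.
$$
This restricts to $\Delta(\bar\Phi)$ on $K$. By Lemma \ref{indep},
$$
g_\lambda(\B,\mathbf 1+\delta_K)=\dim\Delta(\bar\Phi)R_{\bar\Phi}\ge g(\B^K,m^K).
\qedhere
$$
\end{proof}

\begin{prop}\label{upper}
If $\A$ is essential and $H\in\A$, then $\beta(\A)\ge g(\A^H,m^H)$.
\end{prop}

\begin{proof}
Both sides are $1$ if $\dim V=1$, so let $\dim V=\ell+1\ge2$. Choose a generic weight
on $\A\setminus\{H\}$, and take $\Theta$ in $D_H(\A)$ as in Lemma \ref{exist}. Put
$\Delta:=\Delta(\Theta)$ and
$$
\widetilde R:=S[z]/(\omega(\theta_1),\ldots,\omega(\theta_\ell)).
$$
By \eqref{restr}, $\widetilde R/z\widetilde R=R_{\bar\Theta}$ is finite-dimensional. So
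$\omega(\theta_1),\ldots,\omega(\theta_\ell),z$ is a regular sequence, and
$\widetilde R$ is a graded free $\K[z]$-module of finite rank. In a homogeneous basis,
every minor of the matrix of multiplication by $\Delta$ has the form $cz^a$. Hence the
rank of this matrix at $z=1$ is at least its rank at $z=0$. With
$R_1:=\widetilde R/(z-1)\widetilde R$, this says that
$$
\dim\Delta R_1\ge\dim\Delta(\bar\Theta)R_{\bar\Theta}\ge g(\A^H,m^H).
$$
By \eqref{cramer}, the cyclic $S$-module $\Delta R_1$ is killed by the ideal
$I:=\omega(D_H(\A))|_{z=1}$ of $S$. So it suffices to prove that
$\dim S/I\le\beta(\A)$.

Let $p\in\{z=1\}$ lie on some hyperplane of $\A$, and put
$f:=\prod_{L\ne H,\,L\not\ni p}\alpha_L$. The derivation $\theta_E-z\partial_p$ kills
$z$, vanishes at $p$, and sends $\alpha_L$ to $\alpha_L$ whenever $p\in L$. Hence
$\theta:=f\cdot(\theta_E-z\partial_p)$ lies in $D_H(\A)$, and
$$
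\omega(\theta)(p)=f(p)\sum_{L\ni p}\lambda_L\ne0.
$$
So $I$ has no zero on the hyperplanes, which means that $Q'$ is invertible in $S/I$.
Moreover, $Q'\partial_{x_j}\in D_H(\A)$, so $I$ contains
$Q'\sum_{L\ne H}\lambda_L\,\partial_{x_j}(\alpha_L)/\alpha_L$ for each $j$. Thus $S/I$
is a quotient of the coordinate ring of the scheme $C$ in Lemma \ref{crit}, and that
ring has dimension $\beta(\A)$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{multi} and \ref{flag}}
Whenever $H\in\A$, we write $(\B,m):=(\A^H,m^H)$. For $X\in L(\B)$, the Ziegler
restriction of $\A_X$ onto $H$ is $(\B_X,m)$, and $\B^X=\A^X$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $H\notin\A$. Adding $H$ to $\A$ increases $d_1$ by one and subtracts
$\chi_0(\A^H,t)$ from $\chi_0(\A,t)$. So it does not change $r$, nor the numbers
$b_k-e_k(d)$, which are the coefficients of $r$ up to sign. Also, if $\A\cup\{H\}$ is
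free with exponents $(1,d_1+1,d_2,\ldots,d_\ell)$, then $\A$ is free with exponents
$(1,d_1,\ldots,d_\ell)$ by Terao's deletion theorem \cite{T}. Hence we may assume that
$H\in\A$, and then $\A$ is essential.

For $X\in L(\B)\setminus\{H\}$ put
$$
\varepsilon_X:=\sum_{K\in\B_X}(m(K)-1),\qquad
c_X:=\beta(\A_X)-\varepsilon_X\,\beta(\B_X).
$$
We have $\sum_{K\in\B}(m(K)-1)=d_1-1$. Applying Lemma \ref{conv} to $\B$ and each
$K\in\B$ gives
\begin{align*}
(x+d_1-1)\,T_0(\B,x)&=T(\B,x)+\sum_{K\in\B}(m(K)-1)\,T_0(\B,x)\\
&=T(\B,x)+\sum_{X\ne H}\varepsilon_X\,\beta(\B_X)\,T(\A^X,x).
\end{align*}
Subtract this from the formula of Lemma \ref{conv} for $\A$ and $H$. Since
$\beta(\A_H)=1$, and $c_K=0$ for $K\in\B$, we obtain
\begin{equation}\label{dec}
(-1)^\ell r(1-x)=\sum_{X\in L(\B),\ \dim X\le\ell-2}c_X\,T(\A^X,x).
\end{equation}

Each $\B_X$ is free, being a localization of $\B$. By Theorem \ref{ziegler} and
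Proposition \ref{free}, the invariant $g$ of every Ziegler restriction of $\B_X$ equals
$\beta(\B_X)$. Propositions \ref{upper} and \ref{super} now give
$$
\beta(\A_X)\ge g(\B_X,m)\ge\varepsilon_X\,\beta(\B_X).
$$
Thus $c_X\ge0$, and (1) follows from \eqref{pos}.

Put $x=1+s$ in \eqref{dec}. The left side becomes
$\sum_k(b_k(\A)-e_k(d))s^{\ell-k}$. The coefficient of $s^{\ell-2}$ shows that
$$
b_2(\A)-e_2(d)=\sum_{\dim X=\ell-2}c_X\ge0.
$$
By \eqref{pos}, the right side is $\succeq(b_2(\A)-e_2(d))(1+s)^{\ell-2}$. This proves
(2). Finally, the hypothesis of (3) gives $b_2(\A)=e_2(d)$ by (2), and Theorem
\ref{division} applies.
\end{proof}

\begin{rem}\label{local}
With $r(t):=\chi_0(\A,t)-(t-d_1)\chi_0(\A^H,t)$, the identity \eqref{dec} holds whether
or not $\A^H$ is free. The coefficient of $s^{\ell-k}$ involves only those $X$ which
have codimension at most $k$ in $H$. So if $(\A^H)_X$ is free for all such $X$, then
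$$
b_k(\A)\ge b_k(\A^H)+(|\A|-|\A^H|)\,b_{k-1}(\A^H).
$$
\end{rem}

\begin{proof}[Proof of Theorem \ref{multi}]
In the notation of Theorem \ref{atw}, put $\sigma_Z:=\prod_i(-d_i^Z)$. That theorem,
applied to $(\B_X,m)$ at $t=1$, gives $\sum_{Z\supset X}\sigma_Z=\prod_i(1-d_i^X)$.
Together with \eqref{mob}, this yields
$$
\prod_i(t-d_i)=\sum_Z\sigma_Z\,t^{\dim Z}
=\sum_{X\in L(\B)}\chi(\A^X,t)\prod_i(1-d_i^X).
$$
Put $t=1-x$ and compare with Lemma \ref{conv}. We find that \eqref{dec} holds with
$$
c_X:=\beta(\A_X)-\prod_i(d_i^X-1),
$$
since this number is zero for $X=H$ and for $X\in\B$. By Propositions \ref{free} and
\ref{upper}, $c_X\ge0$. Statements (1), (2) and (3) follow from \eqref{dec} exactly as
in the previous proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cox}]
Let $\A$ be the cone of $\C$. Its Ziegler restriction at infinity is the Coxeter
arrangement with constant multiplicity $n$. By Terao's theorem \cite{T2}, this is free
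with exponents $(d_1,\ldots,d_\ell)$. By Zaslavsky's theorem \cite{Za}, $\C$ has
$T_0(\A,2)=\sum_kb_k(\A)$ chambers, and $T_0(\A,0)$ of them are bounded. Now apply
Theorems \ref{multi} and \ref{ziegler}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flag}]
Let $w(\A,H)$ be the sum of $w(F)$ over the complete flags starting at $H$, in any
dimension. It equals $1$ if $\dim V=1$. Otherwise, sorting the flags by $K=X_2$ gives
$$
w(\A,H)=\sum_{K\in\B}(m(K)-1)\,w(\B,K).
$$
By Proposition \ref{super} and induction on the dimension, $g(\B,m)\ge w(\A,H)$.
Proposition \ref{upper} now gives the first inequality.

The flags $F$ with $X_F=X$ are the complete flags of $\A_X$, with the same $w(F)$. So
the second inequality follows from the first one for each $\A_X$, by Lemma \ref{conv}
and \eqref{pos}.
\end{proof}

\section{The case of non-free restrictions}
Let $\operatorname{char}\K\ne2$, and let $\cF$ be the arrangement in $\K^4$ defined by
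$$
w(x^2-w^2)(y^2-w^2)(z^2-w^2)(x+y)(y+z)(z+x)=0.
$$
Put $H_0:=\{w=0\}$ and $\cF':=\cF\setminus\{H_0\}$. The restriction $\cF^{H_0}$ is the
arrangement $X_3$, whose free multiplicities and free extensions were studied by
DiPasquale and Wakefield \cite{DW}. The arrangement $\cF'$ is known as the bracelet.

\begin{proof}[Proof of Theorem \ref{counter}]
(1) In the chart $w=1$, the arrangement consists of the six faces of a cube and three
diagonal planes. Among the $36$ pairs of planes, three are parallel. Exactly six lines
lie on three planes, and none lies on more. Hence $b_2(\cF)=33-6=27$.

The restriction of $\cF$ to $y+z=0$ is $w(x^2-w^2)(y^2-w^2)(x^2-y^2)=0$. It has
$\chi_0=(t-3)^2$ and four points on the projective line $x=y$, so it is free with
exponents $(1,3,3)$ by Theorem \ref{main} (3). By the same theorem with $d=(3,3,3)$ and
$k=2$, $\cF$ is free with exponents $(1,3,3,3)$. So $\chi_0(\cF,t)=(t-3)^3$ and
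$b_3(\cF)=27$.

The restriction $\cF^{H_0}$ is $xyz(x+y)(y+z)(z+x)=0$. It has three triple points and
six double points, so $\chi_0(\cF^{H_0},t)=t^2-5t+7$. Therefore
$(|\cF|-|\cF^{H_0}|)\,b_2(\cF^{H_0})=4\cdot7=28$.

(2) By deletion and restriction,
$$
\chi_0(\cF',t)=(t-3)^3+t^2-5t+7=(t-2)(t^2-6t+10).
$$
So $b_3(\cF')=20$, and $\cF'$ is not free. On the other hand, each of its localizations
of rank three is Boolean or isomorphic to $abc(a+b)(a+c)=0$, and these are free.

We use \cite[Theorem 1.4]{A3}. It says that if $\A$ is free with exponents
$(1,d_1,\ldots,d_\ell)$ and $\A\setminus\{H\}$ is not free, then $D(\A\setminus\{H\})$
has minimal generators of degrees $1,d_1,\ldots,d_\ell,e$ and a single relation, of
degree $e+1$, where $e=|\A|-1-|\A^H|$. For $\cF$ and $H_0$ we have $e=3$. So for every
$H\in\cF'$ there is an exact sequence over $P:=\K[x,y,z,w]$,
\begin{equation}\label{res}
0\to P(-4)\to P(-3)^4\to D_H(\cF')\to0.
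\end{equation}
The four linear forms in the first map are independent, because $D_H(\cF')$ is locally
free off the origin.

Let $S:=P/(\alpha_H)$ and $D:=D((\cF')^H,m^H)$. The injection
$D_H(\cF')\otimes_PS\to D$ is bijective off the origin, by Theorem \ref{ziegler} applied
to the localizations. Its source has depth two and $D$ is torsion-free, so it is an
isomorphism. Hence $D\simeq S(-3)\oplus N$, where $N$ has rank two and a resolution
$$
0\to S(-4)\to S(-3)^3\to N\to0.
$$
Let $D^p$ be the reflexive hull of $\bigwedge^pD$. Then $D^2\simeq N(-3)\oplus S(-5)$
and $D^3\simeq S(-8)$, so
$$
\sum_p\Hilb(D^p,q)\,u^p
=\frac{1+q^3u}{1-q}\cdot\frac{1+(3q^3-q^4)u+q^5u^2}{(1-q)^2}.
$$
By definition \cite{ATW}, $-\chi((\cF')^H,m^H,t)$ is the limit of this expression as
$q\to1$ with $u=t(q-1)-1$. The two factors tend to $3-t$ and $t^2-5t+7$. Thus
$-\chi((\cF')^H,m^H,0)=21$.
\end{proof}

\begin{rem}
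Dualizing \eqref{res} shows that the module of logarithmic $1$-forms of $\cF'$ has
projective dimension two, so $\cF'$ is not tame. The cone of $\cF'\cup\{w=1\}$ has
$\cF'$ as a localization, so it is not tame either. Its Ziegler restriction at infinity
is the free arrangement $\cF$. Hence Theorem \ref{multi} covers cases outside \cite{A0}.
\end{rem}

A combinatorial proof of the inequality for lines is asked for in \cite{A1}. The next
example shows that any such proof must use more than the axioms of a geometric lattice.

\begin{example}
Split each of the five parallel classes of the affine plane of order four into two pairs
of lines. Define a simple matroid of rank three on the $20$ lines and one more element
$h$. Its rank two flats with more than two elements are the $16$ pencils of concurrent
lines, and the $10$ triples formed by $h$ and one of the chosen pairs. The flats of rank
two which avoid $h$ are the pencils and $20$ further pairs, so $b_2=16\cdot4+20=84$. For
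$H=h$ we have $d=(11,9)$ and $e_2(d)=99$. So Theorems \ref{main} and \ref{flag} fail for
this matroid.
\end{example}

\begin{rem}
Two questions remain open. For a complete flag, put
$d_i:=|\A^{X_{i-1}}|-|\A^{X_i}|$ for $1\le i\le\ell$. Then $b_2(\A)\ge e_2(d)$ by
\cite{A2}. We do not know whether $b_k(\A)\ge e_k(d)$ holds for every single flag and
every $k$; Theorem \ref{flag} gives only a bound summed over flags. We also do not know
whether, in Theorems \ref{main} and \ref{multi} with $\ell\ge3$, the equality
$\beta(\A)=\prod_i(d_i-1)>0$ implies that $\A$ is free.
\end{rem}

\end{document}
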